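\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Clique subdivisions for degree sequences:\\ an exact criterion and sharp chromatic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ho}{h_{\rm odd}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
For a graphic sequence $D$, let $\chi(D)$, $\omega(D)$, $h(D)$ and $H(D)$ be the largest chromatic number and the largest orders of a clique, a clique subdivision and a clique minor in a realization of $D$. Dvo\v{r}\'ak and Mohar proved that $\chi(D)\le h(D)$. This is strengthened to $\chi(D)\le\frac35h(D)+\frac25\omega(D)+\frac35$, and it is also shown that $\chi(D)\le\frac25H(D)+\frac35\omega(D)+\frac35$. Both bounds are optimal for every possible pair of values $\chi(D)>\omega(D)$. Moreover, some realization contains a totally odd subdivision of a clique of order $\chi(D)$ in which only the edges of a matching are subdivided, each of them twice. All of this holds for the list chromatic number as well. The proofs rest on a characterization, by explicit inequalities, of the sequences that have a realization containing a subdivision, or a totally odd subdivision, of $K_k$. In particular, $h(D)$ can be computed in polynomial time. Computing $H(D)$ is shown to be NP-hard.
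\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $D(G)$ for the degree sequence of a graph $G$, and call $G$ a \emph{realization} of $D$ if $D(G)=D$. A sequence $d_1\ge\cdots\ge d_n$ that has a realization is \emph{graphic}. The chromatic number of $G$ is $\chi(G)$, and $\omega(G)$, $h(G)$ and $H(G)$ are the largest $k$ such that $G$ contains $K_k$ as a subgraph, as a subdivision and as a minor, respectively.

Three restricted kinds of subdivisions will be important. Let $h_1(G)$ be the largest $k$ such that $G$ contains a graph obtained from $K_k$ by subdividing once each edge of a star forest (a vertex-disjoint union of stars). Define $h_2(G)$ in the same way by subdividing twice each edge of a matching. The star forest and the matching may be empty. Finally, let $\ho(G)$ be the largest $k$ such that $G$ contains a \emph{totally odd} subdivision of $K_k$, that is, one in which all edges are replaced by paths of odd length. For a graph parameter $\pi$, let $\pi(D)$ be the maximum of $\pi(G)$ over the realizations $G$ of $D$. Clearly,
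$$\omega\le h_1\le h\le H\qquad\mbox{and}\qquad \omega\le h_2\le\ho\le h .$$

The conjecture of Haj\'os that $\chi(G)\le h(G)$ was refuted by Catlin \cite{Cat}. A counterexample to Hadwiger's conjecture that $\chi(G)\le H(G)$ appears in a recent preprint \cite{OAI}. Degree sequences behave better. Robertson conjectured that $\chi(D)\le H(D)$, and Robertson and Song \cite{RS} verified this for near-regular sequences. Dvo\v{r}\'ak and Mohar settled the conjecture in the following stronger form.

\begin{theorem}[Dvo\v{r}\'ak and Mohar \cite{DM}]\label{thm-dm}
Every graphic sequence $D$ satisfies $\chi(D)\le h_1(D)$.
\end{theorem}

They also proved that $\chi(D)\le\frac65\omega(D)+\frac35$. Later, Bessy and Rautenbach \cite{BR} determined $\chi(D)$ for sequences whose terms are small compared with their length. We know of no earlier improvement of Theorem~\ref{thm-dm}.

Our main result (Theorem~\ref{thm-main}) is the optimal form of this theorem. It shows that every graphic sequence satisfies
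\begin{align}
\chi(D)&\le\tfrac35\,h_1(D)+\tfrac25\,\omega(D)+\tfrac35,\label{eq:h}\\
\chi(D)&\le\tfrac25\,H(D)+\tfrac35\,\omega(D)+\tfrac35,\label{eq:H}\\
\chi(D)&\le h_2(D).\label{eq:odd}
\end{align}
As $\omega(D)\le h_1(D)$, the first inequality implies Theorem~\ref{thm-dm}. It also shows that equality in that theorem forces $\chi(D)\le\omega(D)+1$. The three bounds are best possible in the whole range: for every pair of values $\chi>\omega$ that occurs at all, a single sequence attains the smallest integers $h_1$, $H$ and $h_2$ that they allow (Theorem~\ref{thm-sharp}). They remain true for the list chromatic number (Theorem~\ref{thm-list}). A totally odd subdivision yields an odd minor, so (\ref{eq:odd}) also proves the degree sequence version of the Odd Hadwiger Conjecture, which fails for graphs \cite{KSSW}.

These bounds come from an exact description of the subdivision parameters. A.~R.~Rao \cite{Rao} (see K\'ezdy and Lehel \cite{KL}) characterized the sequences with $\omega(D)\ge k$ by a system of inequalities. Theorem~\ref{thm-crit} shows that one extra term turns his system into a characterization of $\ho(D)\ge k$, and that twice this term gives a characterization of $h(D)\ge k$. It also shows that
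$$h(D)=h_1(D)\qquad\mbox{and}\qquad\ho(D)=h_2(D)$$
for every graphic sequence $D$.

In the last section we rule out two natural extensions. The realization that contains the subdivision cannot always be chosen to have chromatic number $\chi(D)$, and there is no efficient criterion for clique minors unless $\rm P=NP$. We do not obtain an exact criterion for $\chi(D)$ itself.

\section{Preliminary results}

In this section and the next one, $D$ is a graphic sequence $d_1\ge\cdots\ge d_n$. We write $[k]=\{1,\dots,k\}$ and $V=[n]$. For $v\in V$, put $d(v)=d_v$ and $f(v)=n-1-d_v$. Realizations of $D$ are taken on the vertex set $V$, with $v$ of degree $d(v)$, so $f(v)$ is the degree of $v$ in the complement. Functions on $V$ are extended to subsets by summation. For disjoint sets $X,Y\subseteq V$ we have
\begin{equation}\label{eq:gamma}
\gamma(X,Y):=f(X)+d(Y)-|X||Y|\ge0,
\end{equation}
because a realization has at most $d(Y)$ edges and at most $f(X)$ non-edges between $X$ and $Y$.

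We use the factor theorem of Lov\'asz \cite{Lo} (see also \cite{AK}). Here $e(C,X)$ denotes the number of edges between $C$ and $X$.

\begin{theorem}\label{thm-lov}
Let $K$ be a graph and let $p\le q$ be integer-valued functions on $V(K)$. Then $K$ has a spanning subgraph in which each vertex $v$ has degree between $p(v)$ and $q(v)$ if and only if all disjoint $X,Y\subseteq V(K)$ satisfy
\begin{equation}\label{eq:lov}
q(Y)-p(X)+\sum_{x\in X}\deg_{K-Y}(x)\ge o(X,Y),
\end{equation}
where $o(X,Y)$ is the number of components $C$ of $K-X-Y$ such that $p=q$ on $C$ and $q(C)+e(C,X)$ is odd.
\end{theorem}

Let $c\in\{0,1,2\}$ and $A\subseteq V$. A \emph{$c$-frame on $A$} is a graph on $V$ in which $A$ is a clique, every $v\in A$ has degree $d(v)$, and every $v\notin A$ has degree between $d(v)-c$ and $d(v)$. For disjoint $X,Y\subseteq V$, put
\begin{equation}\label{eq:eta}
\eta_A(X,Y)=\gamma(X,Y)+c\,|X\setminus A|-|Y\cap A|\,(|A\setminus X|-1).
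\end{equation}
With $k=|A|$ and $t=|X\setminus A|$, this can be rewritten as
\begin{equation}\label{eq:eta2}
\eta_A(X,Y)=\gamma(X,Y\setminus A)+ct+\sum_{y\in Y\cap A}\bigl(d(y)-k+1-t\bigr).
\end{equation}

\begin{lemma}\label{lemma-frame}
There is a $c$-frame on $A$ if and only if $\eta_A(X,Y)\ge0$ for all disjoint $X,Y\subseteq V$.
\end{lemma}

\begin{proof}
Let $k=|A|$ and $B=V\setminus A$. Let $K$ be the complete graph on $V$ without the edges inside $A$. Put $p=q=d-k+1$ on $A$, and $p=d-c$, $q=d$ on $B$. The $c$-frames on $A$ correspond to the subgraphs in Theorem~\ref{thm-lov}. Since
$$\sum_{x\in X}\deg_{K-Y}(x)=|X|(n-1-|Y|)-|X\cap A|\,(k-1-|Y\cap A|),$$
the left-hand side of (\ref{eq:lov}) equals $\eta_A(X,Y)$. So the condition is necessary. Assume that it holds; we must show that $\eta_A(X,Y)\ge o(X,Y)$.

Suppose first that $B\not\subseteq X\cup Y$. Then $K-X-Y$ has only one component $C$, and $C$ meets $B$. If $c\ge1$, then $o(X,Y)=0$. If $c=0$, then $\eta_A(X,Y)\equiv q(C)+e(C,X)\pmod 2$, as $q(V)$ is even. In both cases (\ref{eq:lov}) holds.

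If $B\subseteq X\cup Y$, then the vertices outside $X\cup Y$ are pairwise non-adjacent in $K$. Adding such a vertex $v$ to $Y$ changes the left-hand side of (\ref{eq:lov}) by $q(v)-e(v,X)$, and adding it to $X$ changes it by the opposite amount. For each vertex counted by $o(X,Y)$ this amount is non-zero, and we choose the move that gives a decrease. The moves do not affect each other, so the resulting pair satisfies $0\le\eta_A(X',Y')\le\eta_A(X,Y)-o(X,Y)$.
\end{proof}

Next, we move the clique to the vertices of largest degree.

\begin{lemma}\label{lemma-top}
If there is a $c$-frame on some set of size $k$, then there is one on $[k]$.
\end{lemma}

\begin{proof}
Suppose that there is a $c$-frame on $A$, where $|A|=k$. Let $u\in A$ and $x\notin A$ satisfy $d(x)\ge d(u)$. It suffices to find a $c$-frame on $A'=(A\setminus\{u\})\cup\{x\}$. If there is none, then $\eta_{A'}(X,Y)<0$ for some $X,Y$. Let $i=|Y\cap A'|$ and $t=|X\setminus A'|$. As $d\ge k-1$ on $A'$, (\ref{eq:gamma}) and (\ref{eq:eta2}) give $0>(c-i)t$, and so $i>c$.

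Let $\lambda$ be equal to $1$ on $X$, to $-1$ on $Y$, and to $0$ elsewhere. If $\lambda(x)\le\lambda(u)$, let $X',Y'$ be the images of $X,Y$ under the transposition of $x$ and $u$. Then
$$\eta_A(X',Y')=\eta_{A'}(X,Y)-(\lambda(u)-\lambda(x))(d(x)-d(u))<0.$$
If $\lambda(x)>\lambda(u)$, then $x\notin Y$ and $u\notin X$. Hence $|Y\cap A|\ge i$, $|X\setminus A|=t+\lambda(x)$ and $|A\setminus X|=|A'\setminus X|+\lambda(x)\ge1$. By (\ref{eq:eta}),
$$\eta_A(X,Y)\le\eta_{A'}(X,Y)+\lambda(x)(c-i)<0.$$
Both conclusions contradict Lemma~\ref{lemma-frame}.
\end{proof}

When all degrees are at least $k-1$, only one inequality has to be checked. Put
$$\Phi_k=\sum_{v=1}^kf(v)-\sum_{v=k+1}^nf(v).$$
For $c=0$, the next lemma follows from a theorem of Yin and Li \cite{YL} when $n\ge2k$, and it was proved in \cite{DM} when $n=2k-1$.

\begin{lemma}\label{lemma-dense}
Suppose that $d_n\ge k-1$. Then there is a $c$-frame on $[k]$ if and only if $\Phi_k\le c(n-k)$.
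\end{lemma}

\begin{proof}
Let $A=[k]$, $B=V\setminus A$ and $b=n-k$. By (\ref{eq:eta2}), $\eta_A(B,A)=cb-\Phi_k$, so the condition is necessary. Assume now that it holds, and let $r=f(k)$. Then $f\le r\le b$ on $A$, and $r\le f\le b$ on $B$.

Given disjoint $X,Y$, write $\eta=\eta_A(X,Y)$, $t=|X\cap B|$, $i=|Y\cap A|$ and $j=|Y\cap B|$. By (\ref{eq:eta2}),
$$\eta=\gamma(X,Y\cap B)+ct+i(b-t)-f(Y\cap A).$$
This is non-negative if $i=0$ or $r\le b-t$. So assume that $i\ge1$ and $r>b-t\ge j$. As $|X|\le k-i+t$, every vertex $y$ satisfies $d(y)-|X|\ge i-1-t$. Therefore
$$\eta\ge f(X\cap B)+ct+i(b-t)-f(Y\cap A)+j(i-1-t).$$
If $i\le t$, this gives
$$\eta\ge(t-i)r+ij+j(i-1-t)=(t-i)(r-j)+j(i-1)\ge0.$$
Suppose that $i>t$, so that the term $j(i-1-t)$ can be dropped. If $i\ge b+c$, then $i(b-t)\ge f(B\setminus X)+c(b-t)$, and hence $\eta\ge f(B)+cb-f(A)\ge0$. If $i<b+c$, then
$$\eta\ge t(r+c)-i(r+t-b)\ge t(r+c)-(b+c)(r+t-b)=(b-r)(b+c-t)\ge0.$$
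Lemma~\ref{lemma-frame} completes the proof.
\end{proof}

The last lemma will provide the star forest.

\begin{lemma}\label{lemma-stars}
Let $\rho\ge1$ be an integer. Let $J$ be a bipartite graph with parts $A$ and $U$, whose degrees are at most $\rho$ in $A$ and at least $\rho+1$ in $U$. Then there are a bipartite graph $J'$, with the same parts and the same degree at every vertex, and a set $Z\subseteq A$, such that every vertex of $U$ has a $J'$-neighbor in $Z$ and $J'-Z$ has a matching covering $U$.
\end{lemma}

\begin{proof}
Consider the pairs $(J',Z)$ in which $J'$ has the same parts and degrees as $J$, $Z\subseteq A$, and every vertex of $U$ has at least $\rho$ neighbors outside $Z$. One such pair is $(J,\emptyset)$. Choose a pair with $|Z|$ maximum, and let $U_0$ be the set of vertices of $U$ with no neighbor in $Z$. If $U_0=\emptyset$, then Hall's theorem gives the matching.

Otherwise, fix $z\in A\setminus Z$. Without changing the edges incident with $Z$, choose $J'$ so that $z$ has as many neighbors in $U_0$ as possible. By the maximality of $|Z|$, some neighbor $v$ of $z$ has exactly $\rho$ neighbors outside $Z$; note that $v\notin U_0$. Suppose that some $u\in U_0$ is not adjacent to $z$. It has a neighbor $x\notin Z$ that is not adjacent to $v$. Replacing $zv,xu$ by $zu,xv$ contradicts the choice of $J'$.

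Thus every vertex of $U$ has a neighbor in $Z'=Z\cup\{z\}$, and $z$ has at most $\rho-1$ neighbors outside $U_0$. In $J'-Z'$, these neighbors have degree at least $\rho-1$, and the other vertices of $U$ have degree at least $\rho$. So every $W\subseteq U$ is incident with more than $\rho(|W|-1)$ edges of $J'-Z'$, and has at least $|W|$ neighbors there. By Hall's theorem, $J'$ and $Z'$ are as required.
\end{proof}

\section{Realizations with a clique subdivision}

For $1\le k\le n$, we say that $D$ satisfies $R_c(k)$ if
\begin{multline}\label{eq:R}
\sum_{i=1}^sd_i+\sum_{i=k+1}^{k+t}d_i\;\le\;ct+(s+t)(s+t-1)\\
+\sum_{i=s+1}^k\min(s+t,\,d_i+s-k+1)+\sum_{i=k+t+1}^n\min(s+t,\,d_i)
\end{multline}
whenever $0\le s\le k$ and $0\le t\le n-k$. The case $s=t=0$ says that $d_k\ge k-1$. Part (a) of the following theorem is the result of Rao \cite{Rao,KL}.

\begin{theorem}\label{thm-crit}
Let $D$ be a graphic sequence of length $n$ and let $1\le k\le n$. Then
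\begin{itemize}
\item[\rm(a)] $\omega(D)\ge k\iff D$ satisfies $R_0(k)$;
\item[\rm(b)] $\ho(D)\ge k\iff h_2(D)\ge k\iff D$ satisfies $R_1(k)$;
\item[\rm(c)] $h(D)\ge k\iff h_1(D)\ge k\iff D$ satisfies $R_2(k)$.
\end{itemize}
Moreover, $R_c(k)$ holds if and only if there is a $c$-frame on $[k]$.
\end{theorem}

\begin{proof}
Let $A=[k]$ and $B=V\setminus A$. Fix $X\subseteq V$, and let $s=|X\cap A|$ and $t=|X\cap B|$. The vertices of $Y$ contribute to (\ref{eq:eta}) independently, so the minimum of $\eta_A(X,Y)$ over $Y$ is
\begin{multline*}
ct+(s+t)(s+t-1)-d(X)\\
+\sum_{y\in A\setminus X}\min(s+t,\,d(y)+s-k+1)+\sum_{y\in B\setminus X}\min(s+t,\,d(y)).
\end{multline*}
For given $s$ and $t$, this is smallest when $X$ consists of the first $s$ vertices of $A$ and the first $t$ vertices of $B$. Lemma~\ref{lemma-frame} now gives the last assertion. Together with Lemma~\ref{lemma-top}, it gives (a).

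Suppose that a realization of $D$ contains a subdivision of $K_k$. For each non-adjacent pair $x,y$ of branch vertices, delete the first and the last edge of the path that represents $xy$, and add the edge $xy$. The branch vertices become a clique and keep their degrees. Every other vertex loses at most two edges, and at most one if the subdivision is totally odd. By Lemma~\ref{lemma-top}, $h(D)\ge k$ implies $R_2(k)$, and $\ho(D)\ge k$ implies $R_1(k)$.

It remains to show that a $1$-frame on $A$ yields $h_2(D)\ge k$ and that a $2$-frame on $A$ yields $h_1(D)\ge k$. Let $c\in\{1,2\}$. Choose a $c$-frame $G_0$ on $A$ and a realization $G^*$ of $D$ so that $G_0$ has as many edges as possible and, subject to this, the symmetric difference of $E(G_0)$ and $E(G^*)$ is as small as possible. Let $F$ and $F^*$ be the complements of $G_0$ and $G^*$, and let $N(v)$ be the neighborhood of $v$ in $F$. The set $A$ is independent in $F$, and $\deg_F(v)=f(v)+\eps(v)$, where $0\le\eps\le c$ and $\eps=0$ on $A$.

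Let $U=\{v:\eps(v)>0\}\subseteq B$. If $U=\emptyset$, then $\omega(D)\ge k$ and we are done, so assume that $U\ne\emptyset$. Call $u,u'\in U$ \emph{partners} if $u\ne u'$, or if $u=u'$ and $\eps(u)=2$. As $\eps(V)$ is even, every vertex of $U$ has a partner.

\medskip\noindent
{\bf Claim 1.} \emph{The set $U$ is independent in $F$. If $u,u'$ are partners, $v\in N(u)\cap B$ and $v'\in N(u')\setminus\{v\}$, then $vv'\in E(F)$.}

\smallskip
Otherwise, delete from $F$ an edge inside $U$, or replace the edges $uv,u'v'$ by $vv'$. The complement of the result is a $c$-frame on $A$ with more edges than $G_0$.

\medskip\noindent
{\bf Claim 2.} \emph{The graph $F$ has an edge between $U$ and $A$.}

\smallskip
Suppose not. Color the edges of $E(F)\setminus E(F^*)$ red and those of $E(F^*)\setminus E(F)$ blue. At each vertex $v$, the red degree exceeds the blue degree by $\eps(v)$. Let $u\in U$, and let $Y$ be the set of its red neighbors. Then $\emptyset\ne Y\subseteq B\setminus U$. We first show that some blue edge has both ends in $Y$.

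Assume that there is no such edge, and let $X$ be the set of vertices joined to $Y$ by a blue edge. Then $X$ is disjoint from $Y\cup\{u\}$. Consider a red edge $wz$ with $w\in X$, and a blue edge $vw$ with $v\in Y$. The vertices $u,v,w,z$ are distinct; in particular, $z\ne u$ because $w\notin Y$. If $uz\notin E(F)$, replace $uv,wz$ by $vw,uz$ in $F$. This keeps $A$ independent, since $u,v\in B$. If $uz\in E(F^*)$, we can instead replace $vw,uz$ by $uv,wz$ in $F^*$. Either change preserves all degrees and reduces the symmetric difference, which is impossible. Thus $uz$ is red, that is, $z\in Y$.

So every red edge incident with $X$ ends in $Y$, and every blue edge incident with $Y$ ends in $X$. For the sums of red and of blue degrees, this gives
$${\rm red}(Y)\ge|Y|+{\rm red}(X)\ge|Y|+{\rm blue}(X)\ge|Y|+{\rm blue}(Y).$$
This contradicts $\eps(Y)=0$, so the blue edge exists.

Now take partners $u,u'$. We have shown that there are distinct $v,w\in N(u)$ and distinct $v',w'\in N(u')$, all in $B\setminus U$, with $vw,v'w'\notin E(F)$. By Claim~1, neither $v$ nor $w$ belongs to $N(u')$. Hence these four vertices are distinct, and $ww'\in E(F)$, again by Claim~1. Replacing $uv,ww',u'v'$ by $vw,v'w'$ in $F$ contradicts the maximality of $G_0$. This proves Claim~2.

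\medskip
Let $J$ be the bipartite graph formed by the edges of $F$ between $A$ and $U$, and let $\rho$ be the largest degree in $J$ of a vertex of $A$. By Claim~2, $\rho\ge1$.

\medskip\noindent
{\bf Claim 3.} \emph{Every $u\in U$ satisfies $\deg_J(u)\ge\rho+1$.}

\smallskip
Suppose that $x\in A$ is adjacent in $J$ to a partner of $u$. By Claim~1, $N(u)\cap B\subseteq N(x)\setminus U$. As $f(x)\le f(u)$,
$$\deg_J(x)\le f(x)-|N(u)\cap B|<f(u)+\eps(u)-|N(u)\cap B|=\deg_J(u).$$
If $\rho\ge2$, then a vertex $x\in A$ with $\deg_J(x)=\rho$ is adjacent to a partner of every $u\in U$, and the claim follows. If $\rho=1$, take $u_0\in U$ with $\deg_J(u_0)\ge1$. The inequality shows that all partners of $u_0$ have degree at least $2$ in $J$. Applied once more, it shows the same for $u_0$. This proves Claim~3.

\medskip
Recall that $A$ and $U$ are cliques in $G_0$, and that the edges of $J$ are the non-edges of $G_0$ between them.

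Suppose that $c=1$. By Claim~3 and Hall's theorem, $J$ has a matching $\{u\ell(u):u\in U\}$. Split $U$ into pairs, which is possible since $|U|=\eps(V)$ is even. For each pair $\{u,u'\}$, delete the edge $\ell(u)\ell(u')$ from $G_0$ and add the edges $u\ell(u)$ and $u'\ell(u')$. The result is a realization of $D$. The edges missing from $A$ form a matching, and they are represented by the paths $\ell(u)\,u\,u'\,\ell(u')$. Thus $h_2(D)\ge k$.

Suppose that $c=2$. Replace $J$ in $F$ by the graph $J'$ from Lemma~\ref{lemma-stars}, and change $G_0$ accordingly; no degree changes. Each $u\in U$ has $J'$-neighbors $z(u)\in Z$ and $\ell(u)\in A\setminus Z$, where $\ell$ is injective. The edges $z(u)\ell(u)$ are therefore distinct and form a star forest. In $G_0$, replace each of them by the path $z(u)\,u\,\ell(u)$. Now every vertex $v$ has degree $d(v)$, except that those with $\eps(v)=1$ have degree $d(v)+1$. The latter form a clique of even size. Deleting a perfect matching of this clique gives a realization of $D$, which shows that $h_1(D)\ge k$.
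\end{proof}

Each condition $R_c(k)$ consists of $O(n^2)$ inequalities, so $h(D)$ and $\ho(D)$ can be computed in polynomial time. Combining the theorem with Lemma~\ref{lemma-dense}, we obtain the following.

\begin{corollary}\label{cor-dense}
Let $D$ be a graphic sequence with $d_n\ge k-1$. Then $\omega(D)\ge k$ if and only if $\Phi_k\le0$; $h_2(D)\ge k$ if and only if $\Phi_k\le n-k$; and $h_1(D)\ge k$ if and only if $\Phi_k\le2(n-k)$.
\end{corollary}

Since $f$ is non-negative and non-decreasing,
\begin{equation}\label{eq:Phi}
\Phi_k\le0\ \mbox{ if } n\ge2k,\qquad \Phi_k\le f(1)+\cdots+f(2k-n)\ \mbox{ if } n<2k.
\end{equation}

\section{Chromatic number, subdivisions and minors}

The \emph{join} $G_1+\cdots+G_p$ consists of disjoint copies of $G_1,\dots,G_p$ and all edges between different copies. Suppose that it is an induced subgraph of $G$. We can replace each $G_i$ by any realization of $D(G_i)$ without changing $D(G)$. Therefore
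\begin{equation}\label{eq:join}
\pi(D(G))\ge\pi(D(G_1))+\cdots+\pi(D(G_p))\quad\mbox{for }\pi\in\{\omega,h_1,h_2,H\}.
\end{equation}

A graph $G$ is \emph{critical} if deleting any vertex lowers its chromatic number. Its minimum degree is then at least $\chi(G)-1$. Following \cite{DM}, we reduce the problem to joins of critical graphs. For this we use a theorem of Gallai \cite{Ga}.

\begin{theorem}\label{thm-gallai}
A critical graph $G$ whose complement is connected has at least $2\chi(G)-1$ vertices.
\end{theorem}

Call a critical graph \emph{tight} if it has $2m+1$ vertices and chromatic number $m+1$ for some $m\ge1$. In a tight graph, each vertex has at most $m$ non-neighbors. The critical graphs of chromatic number $2$ or $3$ are $K_2$ and the odd cycles. Thus $m\ge2$, with equality only for $C_5$.

\begin{lemma}\label{lemma-tight}
Let $G_1,G_2,G_3$ be tight graphs. Then
\begin{itemize}
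\item[\rm(a)] $\omega(D(G_1))\ge\chi(G_1)-1$ and $\omega(D(G_1+G_2))\ge\chi(G_1+G_2)-1$;
\item[\rm(b)] $h_1(D(G_1))\ge\chi(G_1)$ and $h_2(D(G_1))\ge\chi(G_1)$;
\item[\rm(c)] $h_1(D(G_1+G_2+G_3))\ge\chi(G_1+G_2+G_3)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_i$ have $2m_i+1$ vertices. In each case we apply Corollary~\ref{cor-dense} and (\ref{eq:Phi}), with $k$ equal to the claimed lower bound. The hypothesis $d_n\ge k-1$ means that $f\le n-k$. It will hold because $f\le m_i$ on $V(G_i)$.

In (a), the pair $(n,k)$ is $(2m_1+1,m_1)$ or $(2m_1+2m_2+2,m_1+m_2+1)$, so $\Phi_k\le0$. In (b), we have $n=2m_1+1$ and $k=m_1+1$, so $\Phi_k\le f(1)\le m_1=n-k$.

In (c), let $M=m_1+m_2+m_3\ge6$. Then $n=2M+3$, $k=M+4$ and $n-k=M-1$. The smallest of the three graphs has at least five vertices, and $f\le M/3$ on them. Hence
$$\Phi_k\le f(1)+\cdots+f(5)\le\tfrac53M\le2(M-1),$$
as required.
\end{proof}

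We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $D$ be a graphic sequence and let $g=\chi(D)-\omega(D)$. Then $h_2(D)\ge\chi(D)$. If $g\ge1$, then
$$h_1(D)\ge\chi(D)+\Big\lfloor\frac{2g-1}{3}\Big\rfloor\qquad\mbox{and}\qquad H(D)\ge\chi(D)+\Big\lfloor\frac{3g-2}{2}\Big\rfloor.$$
Consequently, {\rm(\ref{eq:h})}, {\rm(\ref{eq:H})} and {\rm(\ref{eq:odd})} hold for every graphic sequence.
\end{theorem}

\begin{proof}
Take a realization with chromatic number $\chi(D)$, and a critical induced subgraph with the same chromatic number. Write this subgraph as $G_1+\cdots+G_p$, where each factor $G_i$ has a connected complement. The factors are critical, and their chromatic numbers add up to $\chi(D)$. By Theorem~\ref{thm-gallai}, a factor $G_i$ that is not tight is either $K_1$ or has at least $2\chi(G_i)$ vertices. In both cases $\omega(D(G_i))\ge\chi(G_i)$, by Corollary~\ref{cor-dense} and (\ref{eq:Phi}). Now (\ref{eq:join}) and Lemma~\ref{lemma-tight}(b) give $h_2(D)\ge\chi(D)$.

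Let $\tau$ be the number of tight factors. Grouping them into pairs and using Lemma~\ref{lemma-tight}(a), we get $\omega(D)\ge\chi(D)-\lceil\tau/2\rceil$. Hence
\begin{equation}\label{eq:tau}
2g-1\le\tau\le\chi(D)/3,
\end{equation}
where the second inequality holds because tight graphs have chromatic number at least $3$. Grouping the tight factors into triples and using Lemma~\ref{lemma-tight}(b) and (c), we get $h_1(D)\ge\chi(D)+\lfloor\tau/3\rfloor$. This proves the bound on $h_1(D)$, and also the bound on $H(D)$ when $g=1$.

Suppose that $g\ge2$, and let $L$ be the join of $2g-1$ tight factors. Every other factor satisfies $H(D(G_i))\ge\chi(G_i)$. So it suffices to prove that
\begin{equation}\label{eq:L}
H(D(L))\ge\chi(L)-g+\mu,\qquad\mbox{where }\mu=\lfloor(5g-2)/2\rfloor.
\end{equation}
Divide the factors of $L$ into $g$ groups: a largest factor on its own, and $g-1$ pairs. By Lemma~\ref{lemma-tight}(a), we can replace the join $L'$ of each group by a realization of $D(L')$ with a clique of size $\chi(L')-1$. The union $Q$ of these cliques is a clique of size $\chi(L)-g$. Each pair has at least five vertices outside $Q$, and the single factor has at least three.

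If an edge joins two different groups, then every other vertex is adjacent to one of its ends. Thus (\ref{eq:L}) follows by contraction once we find $\mu$ disjoint such edges avoiding $Q$. If $g\ge3$, select five vertices outside $Q$ in each pair and three in the single factor, and list them group by group. For $1\le i\le\mu$, match the $i$-th vertex with the $(i+\mu)$-th. These lie in different groups, since $\mu\ge6$.

If $g=2$, then $\mu=4$, and the edges exist unless the single factor has only three vertices outside $Q$. In that case $L=C_5+C_5+C_5$, and we need a $K_{11}$ minor. The complement of the cycle $0,1,\dots,14$ realizes $D(L)$. It contains such a minor, whose branch sets are the seven odd vertices and the pairs $\{0,8\}$, $\{2,10\}$, $\{4,12\}$, $\{6,14\}$. This proves (\ref{eq:L}).

Finally, (\ref{eq:h}) and (\ref{eq:H}) say that $h_1(D)-\chi(D)\ge(2g-3)/3$ and $H(D)-\chi(D)\ge(3g-3)/2$. They are trivial if $g=0$. If $g\ge1$, they are equivalent to the bounds just proved, since the left-hand sides are integers.
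\end{proof}

Joins of $5$-cycles were used in \cite{DM} to show that $\chi(D)\le\frac65\omega(D)+\frac35$ is sharp. Joined with a clique, they also show that no part of Theorem~\ref{thm-main} can be improved for any values of $\chi(D)$ and $\omega(D)$. If these values are equal, a complete graph is already extremal.

\begin{theorem}\label{thm-sharp}
For every graphic sequence $D$ with $g=\chi(D)-\omega(D)\ge1$, there is a graphic sequence $D'$ such that $\omega(D')=\omega(D)$, $\chi(D')=\ho(D')=\chi(D)$, and
$$h(D')=\chi(D)+\Big\lfloor\frac{2g-1}{3}\Big\rfloor,\qquad H(D')=\chi(D)+\Big\lfloor\frac{3g-2}{2}\Big\rfloor.$$
\end{theorem}

\begin{proof}
Let $\chi=\chi(D)$ and $s=2g-1$. By (\ref{eq:tau}), $\chi\ge3s$. Let $D'$ be the degree sequence of the join of $s$ copies of $C_5$ and a clique of size $\chi-3s$. It has length $n=\chi+2s$, and $\chi(D')\ge\chi$. The complement of any realization of $D'$ has $5s$ edges and maximum degree $2$. So every set of $n-b$ vertices contains at least $5s-2b$ non-adjacent pairs.

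For a clique this gives $b\ge5s/2$, and thus $\omega(D')\le\chi-g$. Equality is attained when the edges of the complement form one cycle.

Now let the $n-b$ vertices be the branch vertices of a clique subdivision. Each non-adjacent pair uses at least one of the other $b$ vertices. Thus $5s-2b\le b$, and $h(D')\le\chi+\lfloor s/3\rfloor$. If the subdivision is totally odd, each such pair uses at least two vertices. Then $2(5s-2b)\le b$, and so $\ho(D')\le\chi$.

In a clique minor, at most $\omega(D')$ branch sets are single vertices. Hence $H(D')\le(n+\omega(D'))/2=\chi+(3g-2)/2$. Theorem~\ref{thm-main} now shows that $\chi(D')=\chi$ and that all the stated equalities hold.
\end{proof}

Let $\chi_\ell$ denote the list chromatic number. Noel, Reed and Wu \cite{NRW} proved that $\chi_\ell(G)=\chi(G)$ whenever $|V(G)|\le2\chi(G)+1$. This allows us to replace $\chi$ by $\chi_\ell$ in the last two theorems.

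\begin{theorem}\label{thm-list}
Every graphic sequence $D$ satisfies $\chi_\ell(D)=\chi(D)$.
\end{theorem}

\begin{proof}
Suppose that $k=\chi_\ell(D)>\chi(D)$. In a realization with list chromatic number $k$, take a minimal induced subgraph $G$ with $\chi_\ell(G)=k$. Its minimum degree is at least $k-1$. If $|V(G)|\ge2k$, then $\omega(D)\ge\omega(D(G))\ge k$ by Corollary~\ref{cor-dense}, a contradiction. So $k\le|V(G)|\le2k-1$ and $\chi(G)\le k-1$. Add edges to $G$ one at a time until its chromatic number is $k-1$. By \cite{NRW}, the resulting graph has list chromatic number $k-1$, which contradicts $\chi_\ell(G)=k$.
\end{proof}

\section{Two limitations}

Theorems~\ref{thm-dm} and \ref{thm-main} compare maxima that may be attained by different realizations. One might hope that some realization $G$ always satisfies $\chi(D)=\chi(G)\le h(G)$. This is false. Catlin \cite{Cat} showed that the graph obtained from $C_5$ by substituting a triangle for each vertex has chromatic number $8$ and contains no subdivision of $K_8$. That graph is determined by its degrees and its chromatic number.

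\begin{proposition}
Let $D$ consist of fifteen terms equal to $8$. Then $\chi(D)=8$, and Catlin's graph is the only realization of $D$ with chromatic number $8$.
\end{proposition}

\begin{proof}
Catlin's graph and Brooks' theorem give $\chi(D)=8$. Let $F$ be the complement of an $8$-chromatic realization. Then $F$ is $6$-regular, and its vertices cannot be covered by seven cliques.

Suppose that $F$ has a triangle $T$. Then $F-T$ has no perfect matching. By Tutte's theorem, there is a set $S$ such that $F-T-S$ has at least $|S|+2$ odd components. Every component has at least $4-|S|$ vertices, and at most $6|S|+12$ edges leave $S\cup T$. Components with $1$, $3$ and $5$ vertices send at least $6$, $12$ and $10$ edges to $S\cup T$, respectively.

Assume first that all odd components have at most five vertices. By counting edges, they are $|S|+2$ single vertices, forming a set $I$, and every edge incident with $S\cup T$ either lies in $T$ or ends in $I$. Then $|S|\ge3$, so $I\cup S\cup T$ has at least $11$ vertices. No edge leaves this set, so it is the whole vertex set, and $|I|=7$. Each vertex of $T$ has four neighbors in $I$. Hence two of them form a triangle $T'$ with a vertex of $I$. The graph $F-T'$ is bipartite, with parts of size six and minimum degree at least three. It therefore has a perfect matching, a contradiction.

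So some odd component has at least seven vertices. Then $|S|\le2$, and every odd component has at least three vertices. This forces $S=\emptyset$, and the components have five and seven vertices. At most two edges leave the larger one, so it has at most one non-edge and is covered by two cliques. The smaller one is covered by four cliques. With $T$ this makes seven, again a contradiction.

Thus $F$ is triangle-free, and we finish with an argument of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}. Being $6$-regular of odd order, $F$ is not bipartite. Let $v_1\dots v_\ell$ be a shortest odd cycle, so $\ell\ge5$. Every vertex has at most two neighbors on it, which gives $6\ell\le30$. Hence $\ell=5$, and $V(F)$ is partitioned into the sets $V_i$ of common neighbors of $v_{i-1}$ and $v_{i+1}$ (indices modulo $5$). Each $V_{i-1}\cup V_{i+1}$ is the neighborhood of $v_i$, and so it is an independent set of size six. It follows that $|V_i|=3$ and that $V_i$ is completely joined to $V_{i-1}\cup V_{i+1}$. So $F$ is the complement of Catlin's graph.
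\end{proof}

Finally, Theorem~\ref{thm-crit} is unlikely to have an analogue for minors.

\begin{proposition}
Given a graphic sequence $D$ and an integer $k$, it is NP-complete to decide whether $H(D)\ge k$.
\end{proposition}

\begin{proof}
Membership in NP is clear. We reduce from {\sc 3-Partition}, which is NP-complete for inputs written in unary \cite{GJ}. An instance consists of positive integers $T$ and $a_1,\dots,a_{3m}$, with $T/4<a_i<T/2$ and $\sum a_i=mT$. The question is whether the $a_i$ can be split into $m$ groups (necessarily triples) of sum $T$. After multiplying $T$ and all $a_i$ by $m$, we may assume that $T\ge m$. Let $k=T+3$, and let $D$ consist of the numbers $a_i+2$ and of $k-m$ terms equal to $T+2$.

Suppose that the instance has a solution. For each of its triples $a,a',a''$, replace one vertex of $K_k$ by a path on three vertices, which receive $a+1$, $a'$ and $a''+1$ of its $T+2$ edges. The result is a realization of $D$ with a $K_k$ minor. In particular, if $D$ is not graphic, which can be tested in polynomial time, then there is no solution.

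Conversely, suppose that a realization of $D$ has a $K_k$ minor. A branch set $X$ spans at least $|X|-1$ edges, and at least $k-1$ edges leave it. So $\sum_{v\in X}(d(v)-2)\ge T$. The numbers $d(v)-2$ are positive and their total is $kT$. Hence the branch sets partition the vertices, and each of them has sum exactly $T$. The $m$ branch sets that contain no vertex of degree $T+2$ give a solution.
\end{proof}

\end{document}
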